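\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bd}{\overline{\mathfrak{d}}}
\newcommand{\bq}{\overline{\mathfrak{q}}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\nm}[1]{[\![#1]\!]}

\title{A short derivation of the KPZ equation from ASEP with speed-change drift}
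\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang proved that the height function of a weakly asymmetric exclusion process with an arbitrary local drift converges to the KPZ equation, although the invariant measures of the process are unknown. We give a short proof of this theorem. The error terms are controlled by one moment inequality, valid from every initial state, and one summation by parts. The resulting bounds are linear in the G\"artner transform, so the classical moment method applies. No mesoscopic scale, log-Sobolev inequality, spectral gap or coupling is used. The initial data need only converge uniformly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\T=\R/\Z$, let $\xi$ be a space-time white noise, and fix $\bd\in\R$. The \emph{Kardar--Parisi--Zhang} (KPZ) equation \cite{KPZ} with transport coefficient $\bd$ is
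\begin{equation}\label{eq:kpz}
\partial_t\mathbf h=\tfrac12\partial_X^2\mathbf h-\tfrac12|\partial_X\mathbf h|^2+\bd\,\partial_X\mathbf h+\xi,\qquad (t,X)\in[0,\infty)\times\T.
\end{equation}
Its Cole--Hopf solution is $\mathbf h=-\log\mathbf Z$, with $\mathbf Z$ the mild solution of the \emph{stochastic heat equation}
\begin{equation}\label{eq:she}
\partial_t\mathbf Z=\tfrac12\partial_X^2\mathbf Z+\bd\,\partial_X\mathbf Z-\mathbf Z\xi .
\end{equation}
Weak universality predicts that \eqref{eq:kpz} describes weakly asymmetric particle systems whatever their local rules. Yang \cite{Y24} confirmed this for the asymmetric simple exclusion process (ASEP) on $N$ sites with symmetric speed $N^2$, asymmetry $N^{3/2}$, and a further drift equal to $N$ times any local function $\fd$ of the configuration. The purpose of this paper is to give a short proof of Yang's theorem.

\subsection{Background}
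For $\fd=0$, an exponential of the height function solves a discrete version of \eqref{eq:she}, as G\"artner \cite{G} observed. Bertini and Giacomin \cite{BG} deduced convergence from this by moment bounds and a martingale problem. Dembo and Tsai \cite{DT} extended that scheme to some models with longer jumps, and \cite{HMW} treats a weakly asymmetric simple exclusion process by regularity structures. When $\fd$ satisfies a gradient condition, product Bernoulli measures are invariant. That case is covered by \cite{GJ,GP} in equilibrium and by \cite{Y23} out of equilibrium.

For general $\fd$, the discrete equation contains an error term of size $N^{1/2}$, and no invariant measure is known explicitly. The only earlier proof that we know is the one in \cite{Y24}; see \cite{Y25} for a related result on boundary perturbations. That proof stops the process when the G\"artner transform loses its upper bound, lower bound or regularity. It then averages the error term over a sequence of mesoscopic scales. Each average is estimated through entropy production, a log-Sobolev inequality, a coupling to the dynamics on a small torus, and density and resolvent bounds for those dynamics.

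\subsection{The methods in this paper}
We show that the scheme of \cite{BG} can be run directly. There are three steps.
\begin{enumerate}
\item Suppose that, for each site $x$, a function $F_x$ of the height profile changes sign when the corner at $x$ is flipped. Then $\int\sum_xF_x\dd s$ obeys the same moment bounds as a continuous martingale with bracket $\int N^{-1}\sum_xF_x^2\dd s$ (Proposition \ref{prop:kv}). This is weaker than the equilibrium bound by a factor $N^{1/2}$. In exchange, its proof can afford to lose a factor $e^{\bigO(N)}$, which pays for both the drift and the initial state. Since we work on height profiles, $F_x$ may contain the G\"artner transform $Z$ itself.
\item A spin times $Z$ is essentially a discrete gradient of $Z$. One summation by parts therefore turns the large error term into functions of the type in (1), plus harmless terms. The outcome is a bound of order one that is \emph{linear} in $Z$. Moment bounds and tightness follow by Gronwall's inequality.
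\item To see that the error term vanishes in the limit, we average over $n$ dilations of each monomial in the spins. This gains a factor $n^{-1/2}$, where $n$ stays fixed as $N\to\infty$.
\end{enumerate}

Several ingredients are borrowed. The Feynman--Kac bound behind (1) is the method of Kipnis, Olla and Varadhan \cite{KOV}; see \cite{JM} for non-invariant reference measures. The drift is absorbed into the Dirichlet form as in \cite{Y24}. The statement of (1) is modeled on the Kipnis--Varadhan inequality \cite{KV} and the It\^o trick \cite{GuJ}, and we reach it by the good-$\lambda$ method \cite{B}. Moving the spins of a monomial one bond at a time, instead of using a spectral gap, is an idea from \cite{GJS}. The relation between spins and gradients of $Z$ is used in \cite{BG,DT,Y23,Y24}. Lemma \ref{lem:mshe}, including the shift of local functions to one side, is a variant of the computation in \cite{Y23,Y24}. Our contribution is the combination of these ideas in (1)--(3). Beyond textbook facts, we quote only the two standard results stated in Appendix \ref{app:std}.

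\section{The model and main result}\label{sec:model}

Let $N$ be even and $\T_N=\Z/N\Z$. The state space is the countable set of height profiles
\[
\Omega=\{\omega\in\Z^{\T_N}:\ \eta_x:=\omega_x-\omega_{x-1}\in\{\pm1\}\text{ for all }x\}.
\]
The spins $\eta$ describe $N/2$ particles and $N/2$ holes. A \emph{local function} is a function of finitely many spins that does not depend on $N$. Put $(\tau_x\eta)_y=\eta_{x+y}$ and $a_x=\frac12(\eta_{x+1}-\eta_x)$. The \emph{flip at $x$} is the map $\omega\mapsto\omega^x$ that adds $2a_x$ to $\omega_x$ and leaves all other heights alone. It is an involution of $\Omega$, and it exchanges $\eta_x$ and $\eta_{x+1}$.

Fix a local function $\fd$. Let $H_t=(H_{t,x})_x$ be the Markov process on $\Omega$ with generator
\begin{equation}\label{eq:gen}
\mathscr Lu=\tfrac12\sum_{x\in\T_N}\big(N^2+N^{\frac32}a_x+Na_x\fd[\tau_x\eta]\big)\nabla_xu,\qquad \nabla_xu(\omega)=u(\omega^x)-u(\omega).
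\end{equation}
Its spins $\eta_t$ form the particle system of \cite{Y24}. We take $N$ so large that all flip rates lie in $[0,N^2]$.

Let $\E^\sigma$ denote expectation over independent spins of mean $\sigma$. Set $\fq=\frac12\fd\cdot(1-\eta_0\eta_1)$, and define constants $c_0,\bd,c_2$ by
\[
\E^\sigma\fq=c_0+\bd\sigma+c_2\sigma^2+\bigO(\sigma^3).
\]
The renormalization constant is
\begin{equation}\label{eq:renorm}
\mathscr R_N=\tfrac12N+c_0N^{\frac12}-\tfrac1{24}+\fr,\qquad
\fr=-\tfrac12\bd+\sum_{y\geq1}\E^0[\fq\,\eta_y]-\tfrac12\E^0[\fd\cdot(\eta_1-\eta_0)].
\end{equation}
The height function and its G\"artner transform are
\[
\mathbf h^N_{t,x}=N^{-\frac12}H_{t,x},\qquad \mathbf Z^N_{t,x}=\exp\{-\mathbf h^N_{t,x}+\mathscr R_Nt\}.
\]
We regard functions of $x\in\T_N$ as functions of $X=x/N\in\T$ by linear interpolation.

\begin{theorem}\label{thm:main}
Let $\fd$ be any local function. Assume that $\mathbf h^N_0$ is deterministic and converges uniformly to some $\mathbf h_0\in\mathscr C(\T)$. Then $\mathbf Z^N$ converges in law in $\mathscr D([0,1],\mathscr C(\T))$ to the solution of \eqref{eq:she} started from $e^{-\mathbf h_0}$.
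\end{theorem}

This is \cite[Theorem 2.1]{Y24} under weaker hypotheses. There, the initial data converge in every H\"older norm of exponent below $\frac12$, and $c_2=0$. Our treatment of $c_2\neq0$ carries out a suggestion made in \cite[Section 2]{Y24}.

\begin{remark}\label{rem:misprint}
We have corrected two slips in the statement of \cite{Y24}. First, it subtracts $\mathscr R_Nt$ from $\mathbf Z^N$, although the renormalization is already in the exponent. Second, the sum over $y$ in \eqref{eq:renorm} enters the first line of \cite[(2.5)]{Y24} with the opposite sign, as $\E^0\widetilde{\mathfrak s}$, and the second line drops the spins from this term. The conclusion determines $\mathscr R_N$ up to $\mathrm o(1)$, so only one version can hold.

As a check, take $\fd=\eta_1-\eta_0$. The model is then plain ASEP with speed $\Lambda=N^2+2N$ and relative asymmetry $\gamma=N^{3/2}/\Lambda$. G\"artner's exact transform gives the constant
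\[
\frac{\Lambda(1-\sqrt{1-\gamma^2})}{N^{1/2}\operatorname{artanh}\gamma}=\tfrac12N-\tfrac1{24}+\mathrm o(1).
\]
This agrees with \eqref{eq:renorm}, where $\fr=0+1-1=0$. The opposite sign would give $\fr=-2$.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:notation} fixes notation. Section \ref{sec:main} deduces Theorem \ref{thm:main} from two Boltzmann--Gibbs principles, Theorems \ref{thm:bg1} and \ref{thm:bg2}. Section \ref{sec:kv} proves the moment inequality of step (1), and Section \ref{sec:bg} uses it to prove the two principles.

\section{Notation}\label{sec:notation}

\begin{itemize}
\item We write $a\lesssim b$ or $a=\bigO(b)$ if $|a|\leq C|b|$ for all large $N$. The constant may depend on $\fd$, on moment exponents, on fixed local or smooth functions, and on $\sup_N\|\mathbf h^N_0\|_\infty$. The norm of $L^p(\P)$ is $\|\cdot\|_p$.
\item For finite $A\subset\Z$, put $\eta_A=\prod_{y\in A}\eta_y$. Every local function is a linear combination of these monomials, and $\E^\sigma\eta_A=\sigma^{|A|}$. A local function is \emph{one-sided} if it depends only on $\eta_1,\eta_2,\dots$.
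\item For $\psi:\T_N\to\R$, put $|\psi|_N^2=N^{-1}\sum_x\psi_x^2$ and $\partial\psi_x=N(\psi_x-\psi_{x-1})$.
\item A \emph{kernel} is a deterministic bounded measurable function $\phi:[0,1]\times\T_N\to\R$. We set
\[
\nm{\phi}=\Big(\int_0^1|\phi_s|_N^2\dd s\Big)^{\frac12}+\int_0^1|\partial\phi_s|_N\dd s.
\]
A \emph{test kernel} has the form $\phi_{s,x}=\mathbf 1_{s\leq t}\,\varphi(x/N)$, with $t\in[0,1]$ and $\varphi\in\mathscr C^\infty(\T)$ fixed.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Stochastic evolution equation}
We adjust the exponent of the G\"artner transform slightly. Put
\[
\lambda=N^{-\frac12}-2c_2N^{-1},\qquad \nu=\lambda N^{\frac12}\mathscr R_N,\qquad Z_{t,x}=\exp\{-\lambda H_{t,x}+\nu t\}.
\]
Then $\mathbf Z^N_{t,x}=Z_{t,x}^{\beta}$ with $\beta=(\lambda N^{1/2})^{-1}\to1$. Since $z^\beta\to z$ uniformly on bounded subsets of $[0,\infty)$, it suffices to prove Theorem \ref{thm:main} for $Z$. The number of flips at a site by time $1$ is dominated by a Poisson variable. Hence, for fixed $N$, every moment of $Z_{t,x}$ is bounded on $[0,1]\times\T_N$.

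Write $\sh=\sinh\lambda$, $\ch=\cosh\lambda$ and $\kappa=\ch-\lambda\sh=1+\bigO(N^{-1})$. Define
\[
\mathscr T\psi_x=\tfrac12\kappa N^2(\psi_{x+1}+\psi_{x-1}-2\psi_x)+\tfrac12\bd N(\psi_{x+1}-\psi_{x-1}).
\]
For large $N$ this is the generator of a random walk.

\begin{lemma}\label{lem:mshe}
There are an integer $m$ and one-sided local functions $\mathfrak f,\mathfrak g$, with $\E^\sigma\mathfrak f=\bigO(\sigma^3)$ and $\E^0\mathfrak g=0$, such that
\begin{equation}\label{eq:mshe}
\mathrm dZ_{t,x}=\mathscr TZ_{t,x}\dd t+\mathrm dM_{t,x}+\mathcal E_{t,x-m}\dd t,\qquad
\mathcal E_{t,x}=\big(N^{\frac12}\mathfrak f[\tau_x\eta_t]+\mathfrak g[\tau_x\eta_t]+\bigO(N^{-\frac12})\big)Z_{t,x}.
\end{equation}
The martingale $M_{\cdot,x}$ jumps only when $x$ flips, and then by $\bigO(N^{-1/2})Z_{t-,x}$. Moreover,
\begin{equation}\label{eq:bracket}
\mathrm d\langle M_{\cdot,x},M_{\cdot,y}\rangle_t=\mathbf 1_{x=y}\,N\big(1-\eta_{t,x}\eta_{t,x+1}+\bigO(N^{-\frac12})\big)Z_{t,x}^2\dd t.
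\end{equation}
\end{lemma}

\begin{proof}
Let $M_{\cdot,x}$ be the compensated sum of the jumps of $Z_{\cdot,x}$. We compute at $x=0$ and drop the time index. Put $a=a_0$, so that $a^2=\frac12(1-\eta_0\eta_1)$ and $a^3=a$, and put $\fd'=\fd+2c_2$. The flip at $0$ has rate $\frac12N^2(1+\lambda a)+\frac12Na\fd'$. It changes $Z_0$ by the relative amount
\[
e^{-2\lambda a}-1=-2\sh\ch\,a+2\sh^2a^2 .
\]
The claims about $M$ follow.

The drift of $Z_0$, divided by $Z_0$, is $\nu$ plus the product of the rate and the relative change. This equals
\[
\nu-\kappa N^2\sh\,a+N^2\sh(\sh-\lambda\ch)a^2-N\sh\ch\,\fd'a^2+N\sh^2\fd'a .
\]
On the other hand, $Z_1=(\ch-\sh\eta_1)Z_0$ and $Z_{-1}=(\ch+\sh\eta_0)Z_0$, so
\[
\mathscr TZ_0/Z_0=\kappa N^2(\ch-1)-\kappa N^2\sh\,a-\tfrac12\bd N\sh\,(\eta_0+\eta_1).
\]
Up to errors $\bigO(N^{-1/2})$, Taylor expansion gives
\[
\kappa N^2(\ch-1)\simeq\tfrac12N^2\lambda^2-\tfrac5{24},\qquad N^2\sh(\sh-\lambda\ch)\simeq-\tfrac13,\qquad N\sh\ch\simeq N\sh\simeq N\lambda,\qquad N\sh^2\simeq1 .
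\]
Define $\bq=\fq-c_0-\frac12\bd(\eta_0+\eta_1)-c_2\eta_0\eta_1$, so that $\E^\sigma\bq=\bigO(\sigma^3)$. By the definitions of $\fd'$, $\lambda$ and $\nu$,
\[
\fd'a^2=\bq+c_0+c_2+\tfrac12\bd(\eta_0+\eta_1),\qquad
\nu-\tfrac12N^2\lambda^2-N\lambda(c_0+c_2)=\lambda N^{\frac12}\big(\fr-\tfrac1{24}\big).
\]
Combining these displays, the drift of $Z_0$ minus $\mathscr TZ_0$ is
\[
\big(-N\lambda\bq+\fd'a+\tfrac16\eta_0\eta_1+\fr+\bigO(N^{-\frac12})\big)Z_0 .
\]

Choose $m\geq1$ such that $\fd$ depends only on $\eta_{1-m},\dots,\eta_m$, and let $S=\eta_{1-m}+\dots+\eta_0$. Substituting $Z_0=(1-\lambda S+\bigO(N^{-1}))Z_{-m}$ gives \eqref{eq:mshe} with the one-sided functions
\[
\mathfrak f=-\bq\circ\tau_m,\qquad \mathfrak g=\big((S+2c_2)\bq+\fd'a+\tfrac16\eta_0\eta_1+\fr\big)\circ\tau_m .
\]
Finally, $\bd=\sum_y\E^0[\fq\,\eta_y]$ gives $\E^0[S\bq]=\frac12\bd-\sum_{y\geq1}\E^0[\fq\,\eta_y]$. So $\E^0\mathfrak g=0$ by \eqref{eq:renorm}.
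\end{proof}

\subsection{A priori estimates}
For a kernel $\phi$, a local function $f$ and $j\in\{1,2\}$, define
\[
I_j(\phi,f)=\int_0^1\frac1N\sum_x\phi_{s,x}\,f[\tau_x\eta_s]\,Z_{s,x}^j\dd s .
\]
The first Boltzmann--Gibbs principle gains exactly the factor needed to offset the $N^{1/2}$ in \eqref{eq:mshe}. It is proved in Section \ref{sec:bg}, with no a priori information on $Z$.

\begin{theorem}\label{thm:bg1}
Fix $p\geq2$ and $j\in\{1,2\}$, and put $\mu_s=\max_x\|Z^j_{s,x}\|_p$. If $f$ is one-sided and $\E^0f=0$, then, uniformly over all kernels $\phi$,
\[
\|I_j(\phi,f)\|_p\lesssim N^{-\frac12}\nm{\mu\phi}.
\]
\end{theorem}

\begin{prop}\label{prop:moments}
Let $Y_{t,x}=Z_{t,x}-(e^{t\mathscr T}Z_{0,\cdot})_x$. For every $p\geq1$, uniformly in $t,t'\in[0,1]$ and $x,x'\in\T_N$,
\[
\|Z_{t,x}\|_p\lesssim1,\qquad \|Y_{t,x}-Y_{t',x'}\|_p\lesssim\rho^{\frac14}+N^{-\frac14},\qquad\text{where }\rho=|t-t'|^{\frac12}+\frac{|x-x'|}N.
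\]
\end{prop}

\begin{proof}
We may assume $p\geq12$. Let $\mu_s=\max_x\|Z_{s,x}\|_p$. For a kernel $\phi$, set
\[
J(\phi)=\int_0^1\frac1N\sum_y\phi_{s,y}\,\big(\mathrm dM_{s,y}+\mathcal E_{s,y-m}\dd s\big).
\]
We claim that if $|\phi|\leq N$ pointwise and $\phi_s=0$ for $s>t$, then
\begin{equation}\label{eq:J}
\|J(\phi)\|_p\lesssim\nm{\mu\phi}+N^{-\frac14}\Big(\int_0^t\mu_s^p\dd s\Big)^{\frac1p}.
\end{equation}
The contribution of $N^{1/2}\mathfrak f$ is $\lesssim\nm{\mu\phi}$ by Theorem \ref{thm:bg1}. The rest of $\mathcal E$ is $\bigO(Z)$, so it contributes $\lesssim\int_0^1\mu_s|\phi_s|_N\dd s\leq\nm{\mu\phi}$. For the martingale part we use \eqref{eq:kunita}. By \eqref{eq:bracket} and Minkowski's inequality, its bracket has $L^{p/2}$ norm $\lesssim\int_0^1\mu_s^2|\phi_s|_N^2\dd s$. A flip at $y$ makes it jump by $\bigO(N^{-1/2})Z_{s-,y}$, and each of the $N$ sites flips at rate at most $N^2$. So the jump term in \eqref{eq:kunita} is $\lesssim N^{3-p/2}\int_0^t\mu_s^p\dd s$. Since $3-p/2\leq-p/4$, this proves \eqref{eq:J}.

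By Duhamel's formula, $Y_{t,x}=J(\phi^{t,x})$, where $\phi^{t,x}$ is the heat kernel of Lemma \ref{lem:heat}. By \eqref{eq:heat1} and H\"older's inequality, $\nm{\mu\phi^{t,x}}\lesssim(\int_0^t\mu_s^p\dd s)^{1/p}$; this needs only $p>4$. As $e^{t\mathscr T}$ contracts the supremum norm, we get
\[
\mu_t^p\lesssim1+\int_0^t\mu_s^p\dd s .
\]
Gronwall's inequality gives the first bound. The second follows from \eqref{eq:J} for $\phi=\phi^{t,x}-\phi^{t',x'}$ and \eqref{eq:heat2}.
\end{proof}

\subsection{Tightness}
Let $\widetilde Y$ and $\widetilde Z$ be the bilinear interpolations of $Y$ and $Z$ from the grid $t\in N^{-2}\Z$, $X\in N^{-1}\Z$. Distinct grid points have $\rho\geq N^{-1}$. So the increments of $\widetilde Y$ have $L^p$ norm $\lesssim\rho^{1/4}$ on the grid, and by interpolation everywhere. Since $\widetilde Y$ vanishes at $t=0$, Kolmogorov's criterion shows that $\widetilde Y$ is tight in $\mathscr C([0,1]\times\T)$. By the last part of Lemma \ref{lem:heat}, so is $\widetilde Z$.

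The number of flips at one site between consecutive grid times is dominated by a Poisson variable of mean $1$. With probability tending to $1$, all $N^3$ of these numbers are at most $N^{1/4}$. On that event $\log Z$ oscillates by $\bigO(N^{-1/4})$ on every grid cell. Hence $\sup|Z-\widetilde Z|\to0$ in probability. It follows that $Z$ is tight in $\mathscr D([0,1],\mathscr C(\T))$ and that its limit points are continuous.

\subsection{Identification of limit points}
For every test kernel $\phi$, every local $f$ and $j\in\{1,2\}$, we have
\begin{equation}\label{eq:lln}
\|I_j(\phi,f-\E^0f)\|_2\lesssim N^{-\frac12}.
\end{equation}
For one-sided $f$, this follows from Theorem \ref{thm:bg1} and Proposition \ref{prop:moments}. A general $f$ becomes one-sided after a fixed shift $\tau_b$, and $\phi_{s,x}Z^j_{s,x}=\phi_{s,x-b}Z^j_{s,x-b}+\bigO(N^{-1/2})Z^j_{s,x}$.

The term $N^{1/2}\mathfrak f$ requires the second Boltzmann--Gibbs principle, also proved in Section \ref{sec:bg}.

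\begin{theorem}\label{thm:bg2}
If $f$ is one-sided and $\E^\sigma f=\bigO(\sigma^3)$, then $N^{1/2}\|I_1(\phi,f)\|_2\to0$ for every test kernel $\phi$.
\end{theorem}

Fix $\varphi\in\mathscr C^\infty(\T)$, write $(\psi,\varphi)_N=N^{-1}\sum_x\psi_x\varphi(x/N)$, and consider the martingale $\mathscr M^N_t=(M_t,\varphi)_N$. Test \eqref{eq:mshe} against $\varphi$ and sum by parts. Removing the shift by $m$ from the test function costs $\bigO(N^{-1/2})$ in $L^2$. The $\mathfrak f$ term tends to zero by Theorem \ref{thm:bg2}. The $\mathfrak g$ term, and the term $\eta_x\eta_{x+1}$ in \eqref{eq:bracket}, tend to zero by \eqref{eq:lln}. So for each $t$, with errors tending to zero in $L^2$,
\begin{align*}
\mathscr M^N_t&=(Z_t,\varphi)_N-(Z_0,\varphi)_N-\int_0^t\big(Z_s,\tfrac12\varphi''-\bd\varphi'\big)_N\dd s+\mathrm o(1),\\
\langle\mathscr M^N\rangle_t&=\int_0^t(Z_s^2,\varphi^2)_N\dd s+\mathrm o(1).
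\end{align*}
The main terms on the right are bounded in every $L^p$ by Proposition \ref{prop:moments}. Thus $\mathscr M^N_t$ and $(\mathscr M^N_t)^2-\langle\mathscr M^N\rangle_t$ are uniformly integrable in $N$, and their martingale property passes to any limit point of $Z$. Such a limit point starts from $e^{-\mathbf h_0}$, and it has bounded second moments by Fatou's lemma. By Proposition \ref{prop:mp}, it has the law of the solution of \eqref{eq:she}. This proves Theorem \ref{thm:main}. \qed

\section{A Kipnis--Varadhan-type estimate}\label{sec:kv}

Call a function $G$ on $\Omega$ \emph{odd at $x$} if $G(\omega^x)=-G(\omega)$ for all $\omega$. For example, $a_x$ is odd at $x$.

\begin{prop}\label{prop:kv}
For $x\in\T_N$, let $F_x(s,\omega)$ be odd at $x$ for each $s\in[0,1]$, and bounded and measurable in $s$ for each $\omega$. Put
\[
A_t=\int_0^t\sum_xF_x(s,H_s)\dd s,\qquad Q_t=\int_0^t\frac1N\sum_xF_x(s,H_s)^2\dd s,\qquad A^*=\sup_{t\leq1}|A_t| .
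\]
Then $\|A^*\|_p\leq C\|Q_1^{1/2}\|_p$ for every $p\geq1$ and every initial state, where $C$ depends only on $p$ and $\|\fd\|_\infty$.
\end{prop}

\begin{proof}
The truncation $F_x\mathbf 1_{|F_x|\leq L}$ is still odd at $x$, and a path visits only finitely many states by time $1$. By Fatou's lemma, we may therefore assume that $F$ is bounded.

\emph{Step 1: an exponential bound.} In this step, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2(\Omega)$ with counting measure. The change of variables $\omega\mapsto\omega^x$ gives
\[
\langle u,\nabla_xu\rangle=-\tfrac12\|\nabla_xu\|^2,\qquad \langle Gu,\nabla_xu\rangle=-\langle Gu,u\rangle\quad\text{if $G$ is odd at $x$}.
\]
Since $\sum_xa_x=0$, the second identity shows that the $N^{3/2}$ part of \eqref{eq:gen} contributes nothing to $\langle u,\mathscr Lu\rangle$. Let $V=\sum_x(NF_x-2F_x^2)$ and $K=\frac12\|\fd\|_\infty^2$. Using the second identity also for $G=F_x$, we find at each time that
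\begin{align*}
\langle u,(\mathscr L+V)u\rangle
&=\sum_x\Big(-\tfrac14N^2\|\nabla_xu\|^2+N\big\langle(\tfrac12a_x\fd[\tau_x\eta]-F_x)u,\nabla_xu\big\rangle-2\|F_xu\|^2\Big)\\
&\leq\sum_x\Big(\big\|(\tfrac12a_x\fd[\tau_x\eta]-F_x)u\big\|^2-2\|F_xu\|^2\Big)\ \leq\ KN\|u\|^2 .
\end{align*}
Fix $t\leq1$ and $\omega\in\Omega$. The operators $\mathscr L+V_s$ are bounded on $\ell^2(\Omega)$, so we can solve $-\partial_su_s=(\mathscr L+V_s)u_s$ there with $u_t=\mathbf 1_{\{\omega\}}$. By the last display, $u_0(H_0)\leq\|u_0\|\leq e^{KN}$. By the Feynman--Kac formula, this says
\begin{equation}\label{eq:fk}
\E\big[e^{N(A_t-2Q_t)}\mathbf 1_{H_t=\omega}\big]\leq e^{KN}.
\end{equation}
The same holds with $-A_t$ in place of $A_t$.

\emph{Step 2: a tail bound.} We claim that, with $C_0$ depending only on $K$,
\begin{equation}\label{eq:weak}
\P(A^*>b,\ Q_1\leq1)\leq C_0/b\qquad\text{for all }b>0.
\end{equation}
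We may assume $b\geq K+8$. If $Q_1\leq1$, then $|A_t-A_s|\leq N|t-s|^{1/2}$ by Cauchy--Schwarz. So the event in \eqref{eq:weak} forces $|A_t|>b-1$ at one of the $N^2$ times $t\in N^{-2}\Z\cap(0,1]$. By Markov's inequality, outside an event of probability at most $1/b$, the site $0$ flips at most $bN^2$ times. In that case $H$ stays in a deterministic set of at most $5bN^22^N$ states. Summing \eqref{eq:fk} over these times and states and over both signs, we bound the probability in \eqref{eq:weak} by
\[
b^{-1}+10b\,N^42^Ne^{-N(b-K-3)}\leq b^{-1}+10b\,e^{-(b-K-8)} ,
\]
where we used $N^42^N\leq e^{5N}$. This proves \eqref{eq:weak}.

\emph{Step 3: moments.} Fix $r,\delta>0$, and let $T$ be the first time at which $|A_t|=r$. The bound \eqref{eq:weak} is uniform in $F$ and in the initial state. By the strong Markov property, we may apply it after time $T$ to $F(T+\cdot,\cdot)/(\delta r)$, extended by zero, with $b=1/\delta$. This gives
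\[
\P(A^*>2r)\leq\P(Q_1^{1/2}>\delta r)+C_0\delta\,\P(A^*\geq r).
\]
Integrating against $pr^{p-1}\dd r$ yields
\[
2^{-p}\|A^*\|_p^p\leq\delta^{-p}\|Q_1^{1/2}\|_p^p+C_0\delta\|A^*\|_p^p .
\]
Since $A^*$ is bounded, the choice $C_0\delta=2^{-p-1}$ finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:bg1} and \ref{thm:bg2}}\label{sec:bg}

In this section $A$ and $B$ denote fixed finite subsets of $\{1,2,\dots\}$, and $p,j,\mu$ are as in Theorem \ref{thm:bg1}. We view $Z_{s,x}$ as a function of the time and the state. It is unchanged by a flip at any site other than $x$.

\subsection{Moving the spins of a monomial}

\begin{lemma}\label{lem:move}
If $|A|=|B|$, then $N\|I_j(\phi,\eta_A-\eta_B)\|_p\lesssim\nm{\mu\phi}$, uniformly over all kernels $\phi$.
\end{lemma}

\begin{proof}
Both sets can be turned into $\{1,\dots,|A|\}$ by finitely many moves, each replacing an element $b+1$ by a vacant site $b\geq1$. So it suffices to bound $NI_j(\phi,g)$ for $g=(\eta_{b+1}-\eta_b)\eta_D$, where $b\geq1$ and $b,b+1\notin D$. We have
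\[
NI_j(\phi,g)=\int_0^1\sum_yF_y\dd s,\qquad F_y=\phi_{s,y-b}\,g[\tau_{y-b}\eta_s]\,Z^j_{s,y-b}.
\]
The flip at $y$ changes the sign of $g[\tau_{y-b}\eta]$ and fixes the other two factors. Thus $F_y$ is odd at $y$. Proposition \ref{prop:kv} and Minkowski's inequality bound the $L^p$ norm by a constant times $(\int_0^1\mu_s^2|\phi_s|_N^2\dd s)^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bg1}}
Put $\sh_j=\sinh(j\lambda)$ and $\ch_j=\cosh(j\lambda)$. By the definition of $Z$,
\[
\sh_j\,\eta_{s,x+1}Z^j_{s,x}=\ch_jZ^j_{s,x}-Z^j_{s,x+1}.
\]
Multiply this by $\phi_{s,x}\,\eta_{A+1}[\tau_x\eta_s]$, sum over $x$, shift the index in the last term, and integrate in time. We obtain the exact identity
\begin{equation}\label{eq:sbp}
N\sh_j\,I_j(\phi,\eta_1\eta_{A+1})=NI_j(\phi,\eta_{A+1}-\eta_A)+I_j(\partial\phi,\eta_A)+N(\ch_j-1)\,I_j(\phi,\eta_{A+1}).
\end{equation}
Each term on the right has $L^p$ norm $\lesssim\nm{\mu\phi}$. For the first, this is Lemma \ref{lem:move}. For the other two, use $N(\ch_j-1)\lesssim1$ and the trivial bound $\|I_j(\psi,\eta_D)\|_p\leq\int_0^1\mu_s|\psi_s|_N\dd s$. Since $N\sh_j\sim jN^{1/2}$, the theorem holds for $f=\eta_1\eta_{A+1}$, where $A$ may be empty. By Lemma \ref{lem:move}, it then holds for every $\eta_B$ with $B\neq\emptyset$. These monomials span the one-sided functions with $\E^0f=0$. \qed

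\subsection{Proof of Theorem \ref{thm:bg2}}
Proposition \ref{prop:moments} and \eqref{eq:lln} rely only on Theorem \ref{thm:bg1}, so we may now use them. Write $U\approx U'$ if $\|U-U'\|_2\to0$ as $N\to\infty$.

Expand $f$ in monomials. By hypothesis, the coefficients sum to zero in each of the degrees $0$, $1$ and $2$. That part of $f$ is therefore a combination of the differences in Lemma \ref{lem:move}, and its contribution to $N^{1/2}I_1(\phi,f)$ is $\bigO(N^{-1/2})$ in $L^2$. It remains to prove $N\sh\,I_1(\phi,\eta_B)\approx0$ when $|B|=k+1$ with $k\geq2$.

Let $A$ be any set with $|A|=k$. For a test kernel, $\nm{\phi}$ and $\nm{\partial\phi}$ are bounded. So the last two terms of \eqref{eq:sbp} tend to zero by Theorem \ref{thm:bg1}. Together with Lemma \ref{lem:move}, this gives
\begin{equation}\label{eq:anyA}
N\sh\,I_1(\phi,\eta_B)\approx N\sh\,I_1(\phi,\eta_1\eta_{A+1})\approx NI_1(\phi,\eta_{A+1}-\eta_A).
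\end{equation}
The left side does not depend on $A$, so we may average over the dilations $A_l=\{l,2l,\dots,kl\}$. Moving one spin at a time, we get
\[
\eta_{A_l+1}-\eta_{A_l}=\sum_{i=1}^k\gamma_{i,l}\circ\tau_{il},\qquad \gamma_{i,l}=(\eta_1-\eta_0)\,\eta_{D_{i,l}},
\]
where
\[
D_{i,l}=\{-rl:1\leq r<i\}\cup\{rl+1:1\leq r\leq k-i\}.
\]
These sets avoid $\{0,1\}$. They are also distinct: the number of negative elements determines $i$, and then the set determines $l$, because it is nonempty when $k\geq2$. Hence the $\gamma_{i,l}$ are orthogonal under $\E^0$. For fixed $n$, the local function
\[
\Gamma=\frac1n\sum_{l=1}^n\sum_{i=1}^k\gamma_{i,l}\qquad\text{satisfies}\qquad\E^0\Gamma^2=\frac{2k}n .
\]
Averaging \eqref{eq:anyA} over $A_1,\dots,A_n$ gives
\[
N\sh\,I_1(\phi,\eta_B)\approx\int_0^1\sum_yF_y\dd s,\qquad F_y=\frac1n\sum_{l=1}^n\sum_{i=1}^k\phi_{s,y-il}\,Z_{s,y-il}\,\gamma_{i,l}[\tau_y\eta_s].
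\]
Once $N$ is large, $F_y$ is odd at $y$. Also $F_y=(\phi_{s,y}\Gamma[\tau_y\eta_s]+\bigO(N^{-1/2}))Z_{s,y}$, where the constant in the error depends on $n$. Apply Proposition \ref{prop:kv} with $p=2$, and then \eqref{eq:lln} with $f=\Gamma^2$ and $j=2$. We obtain
\[
\limsup_{N\to\infty}\|N\sh\,I_1(\phi,\eta_B)\|_2^2\leq C\limsup_{N\to\infty}\E\, I_2(1,\Gamma^2)\leq C'\,\E^0\Gamma^2=\frac{2kC'}n,
\]
with $C$ and $C'$ independent of $n$. Let $n\to\infty$. \qed

\appendix
\section{General estimates}

\subsection{Heat kernel estimates}

\begin{lemma}\label{lem:heat}
For $t\in[0,1]$, let $\phi^{t,x}_{s,y}=\mathbf 1_{s<t}\,Ne^{(t-s)\mathscr T}(x,y)$. Then $0\leq\phi^{t,x}\leq N$ and, with $\rho$ as in Proposition \ref{prop:moments},
\begin{gather}
|\phi^{t,x}_s|_N^2\lesssim(t-s)^{-\frac12},\qquad|\partial\phi^{t,x}_s|_N\lesssim(t-s)^{-\frac34}\qquad(s<t),\label{eq:heat1}\\
\nm{\phi^{t,x}-\phi^{t',x'}}\lesssim\rho^{\frac14}.\label{eq:heat2}
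\end{gather}
Moreover, $e^{t\mathscr T}Z_{0,\cdot}$ converges uniformly on $[0,1]\times\T$ to a continuous function.
\end{lemma}

\begin{proof}
The first claim holds because $e^{t\mathscr T}$ is a Markov semigroup. For $-N/2<k\leq N/2$, the function $e_k(x)=e^{2\pi\mathrm ikx/N}$ satisfies $\mathscr Te_k=-\theta_ke_k$, where
\[
\theta_k=2\kappa N^2\sin^2(\pi k/N)-\mathrm i\,\bd N\sin(2\pi k/N),\qquad \operatorname{Re}\theta_k\geq k^2,\qquad|\theta_k|\lesssim k^2.
\]
Thus $\phi^{t,x}_{s,y}=\sum_ke^{-(t-s)\theta_k}e_k(x-y)$ for $s<t$. The operator $\partial$ multiplies the $k$th mode by $\bigO(|k|)$. Also $\sum_k|k|^\alpha e^{-2rk^2}\lesssim r^{-(1+\alpha)/2}$ for fixed $\alpha\geq0$ and $0<r\leq1$. So \eqref{eq:heat1} follows from Plancherel's identity.

Let $t'\leq t$ and $\psi=\phi^{t,x}-\phi^{t',x'}$. By \eqref{eq:heat1}, the times $s\in[t',t]$ contribute $\lesssim(t-t')^{1/4}\lesssim\rho^{1/4}$ to $\nm{\psi}$. For $s<t'$, the $k$th coefficient of $\psi_s$ is
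\[
\lesssim e^{-(t'-s)k^2}\min(1,|k|\rho)\leq e^{-(t'-s)k^2}(|k|\rho)^{\frac14}.
\]
Hence $|\psi_s|_N^2\lesssim\rho^{1/2}(t'-s)^{-3/4}$ and $|\partial\psi_s|_N\lesssim\rho^{1/4}(t'-s)^{-7/8}$. Integration gives \eqref{eq:heat2}.

Each $\theta_k$ converges as $N\to\infty$, so the last claim holds with a trigonometric polynomial in place of $Z_{0,\cdot}$. It extends to $Z_{0,\cdot}\to e^{-\mathbf h_0}$ by uniform approximation, since $e^{t\mathscr T}$ contracts the supremum norm.
\end{proof}

\subsection{Two standard results}\label{app:std}
Let $U$ be the integral of a predictable process against a compensated Poisson random measure. Kunita's inequality \cite[Theorem 4.4.23]{A} states that, for $p\geq2$,
\begin{equation}\label{eq:kunita}
\E|U_1|^p\leq C_p\Big(\E\langle U\rangle_1^{p/2}+\E\sum_{s\leq1}|U_s-U_{s-}|^p\Big).
\end{equation}
It applies to integrals against $M$, because the flips can be built by thinning Poisson clocks.

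The second result is the martingale characterization of \eqref{eq:she}. Here $(\cdot,\cdot)$ is the inner product of $L^2(\T)$.

\begin{prop}\label{prop:mp}
Let $\mathscr Z$ be a random element of $\mathscr C([0,1]\times\T)$ with $\mathscr Z_0$ deterministic and $\sup_{t,X}\E\mathscr Z_{t,X}^2<\infty$. Suppose that for every $\varphi\in\mathscr C^\infty(\T)$, both
\[
\mathscr M_t=(\mathscr Z_t,\varphi)-(\mathscr Z_0,\varphi)-\int_0^t\big(\mathscr Z_s,\tfrac12\varphi''-\bd\varphi'\big)\dd s
\qquad\text{and}\qquad \mathscr M_t^2-\int_0^t(\mathscr Z_s^2,\varphi^2)\dd s
\]
are martingales in the filtration of $\mathscr Z$. Then $\mathscr Z$ has the law of the solution of \eqref{eq:she} started from $\mathscr Z_0$.
\end{prop}

This is the periodic form of the martingale problem in \cite[Section 4]{BG}; the transport term is removed by the change of variables $X\mapsto X-\bd t$. It combines the white-noise representation of \cite{KS} with uniqueness of mild solutions \cite[Chapter 3]{W}.

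\end{document}
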